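# Exact areas and rigidity of extremal surfaces in BFSS/gravity duality

Claude

*Autonomous unpublished manuscript*

**Abstract.** The geometries dual to the BFSS matrix model contain extremal surfaces whose regulated areas have been proposed as entropies. These areas were defined for $SO(8)$-invariant surfaces and evaluated numerically. We remove the symmetry assumption and derive an exact formula, valid at any temperature and for any topology and smooth asymptotic boundary. In the vacuum, every finite regulated area is a negative quadratic form in finitely many falloff coefficients. At finite temperature, the area of a symmetric surface diverges as a double logarithm when its tip approaches the horizon. We also prove that the symmetric surfaces of disk topology have no asymmetric deformations. They are labelled by a bulk point, rather than by an arbitrary function on $S^7$ as had been conjectured. We then discuss what this implies for candidate entropies in the matrix model.

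## 1 Introduction

The Ryu–Takayanagi formula [1] identifies the areas of certain bulk surfaces with entropies of spatial regions in a dual field theory. The BFSS matrix model [2] has a gravity dual [3] but no spatial regions, which makes it a good place to ask how far the relation between area and entropy extends.

Anous, Karczmarek, Mintun, Van Raamsdonk and Way [4] took up this question. They studied $SO(8)$-invariant extremal surfaces in the D0-brane geometries, gave them a regulated area, and computed it numerically for disk topology. In the vacuum they found $A_{reg}\approx-0.98245\,\omega_7R_0^8$, where $R_0$ is the minimum radius and $\omega_n$ is the volume of the unit $n$-sphere. They asked how the regulated area could be extended beyond the symmetric case. They also argued that general disk-topology surfaces are parameterized by a function on $S^7$, and used this to motivate entropies labelled by regions of $S^8$.

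Here we determine the regulated area without assuming any symmetry of the surface. For an extremal surface $\Sigma$ with smooth asymptotic boundary $\Gamma\subset S^8$, it is either $-\infty$ or

$$
A_{reg}=-\frac19\sum_j\kappa_jB_j^2+\int_\Sigma\left(1-\sqrt f\right)dA . \tag{1.1}
$$

The sum is finite. The $\kappa_j$ are positive eigenvalues of the Jacobi operator of $\Gamma$, the $B_j$ are the leading falloff coefficients of $\Sigma$, and $f$ is the blackening factor. The integral converges, and it vanishes in the vacuum. The value $-\infty$ never occurs for surfaces that end on equators.

We fix notation in section 2. In section 3, we derive a flux identity and construct symmetric solutions, including some that do not end on an equator.

In section 4, we derive (1.1). For the vacuum surfaces of [4] it gives $A_{reg}=-\frac79\omega_7B^2$, which relates two numbers computed separately there. We also find the behaviour of the area near a horizon.

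In section 5, we show that the conjectured functional freedom is absent. Every continuous deformation of a symmetric disk is again a symmetric disk, as is every extremal surface that is a graph over its asymptotic plane. Section 6 draws consequences for the matrix model.

Surfaces that divide an internal sphere were considered earlier in [5–7]. Graham and Karch [5] showed that in AdS times a compact space the internal boundary must be minimal and that its Jacobi operator fixes the falloffs. They left the general renormalized area open. The closest later works are [8, 9], which compute areas of rotationally symmetric profiles in D$p$-brane geometries with a cutoff. Surfaces that wrap a horizon many times were discovered in [10], where the relation between successive sheets was found in a near-horizon approximation. Appendix B supplies uniform error bounds for that picture in the present geometry.

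Several of our tools are borrowed. The flux identity is a form of the monotonicity formula [11], and appendix A follows the ideas of [12, 13]. Section 5 uses Alexandrov reflection [14] with rotating planes, as developed for semilinear equations in [15, 16]. Related symmetry theorems concern minimal hypersurfaces asymptotic to Simons cones in flat space [17] and area minimizers in cones [18]. Neither covers our surfaces, which lie in a curved space and do not minimize area.

## 2 Background

The BFSS model is a supersymmetric $U(N)$ quantum mechanics of nine Hermitian matrices. At large $N$ and strong coupling, its thermal states are dual to near-horizon black D0-brane solutions. In units where $\ell_sN^{1/4}=1$, the Einstein frame metric of a static slice is [4]

$$
ds^2=R^2\left(\frac{dx^2}{f}+d\Omega_8^2\right),\qquad R=e^{9x/16},\qquad f=1-\mu e^{-7x},\qquad \mu=R_H^{112/9}. \tag{2.1}
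$$

The vacuum has $\mu=0$, and the horizon area is $A_H=\omega_8R_H^8$.

Define $z$ by $e^{7x/2}=e^{7z/2}+\frac\mu4e^{-7z/2}$. The exterior is $z>z_H=\frac17\ln(\mu/4)$, with metric $R^2(dz^2+d\Omega_8^2)$. The physical area element $dA$ is therefore $w=R^8$ times the area element of the product metric $dz^2+d\Omega_8^2$. We have

$$
k\equiv\frac{w'}{w}=\frac92\sqrt f=\frac92\tanh\frac{7(z-z_H)}2 . \tag{2.2}
$$

In the vacuum, $z=x$ and $k=9/2$. At finite temperature, these relations hold up to $O(e^{-7z})$. Below, everything except $dA$ is measured in the product metric.

## 3 Extremal surfaces

By an extremal surface we mean a smooth, connected, immersed hypersurface $\Sigma$ of the exterior slice, without boundary, whose area is stationary. We require that:

1. The part of $\Sigma$ with $z\le Z$ is compact for every $Z$.
2. At large $z$, the cross-section $\Sigma_z$ is the normal graph of a function $\epsilon(z,\cdot)$ over a fixed closed, two-sided, immersed hypersurface $\Gamma\subset S^8$. The function $\epsilon$ and its first derivatives tend uniformly to zero.

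Thus $\Gamma$ has one component for each end of $\Sigma$, and components may coincide. We write $|\Gamma|$ for the total volume.

Interior elliptic estimates [19] imply that all derivatives of $\epsilon$ tend to zero. The limit of the extremal surface equation then says that $\Gamma$ is minimal, and the equation takes the form

$$
\epsilon_{zz}+\frac92\epsilon_z+J\epsilon=Q,\qquad J=\Delta_\Gamma+|K|^2+7 . \tag{3.1}
$$

Here $K$ is the extrinsic curvature of $\Gamma$. Each term of $Q$ is either at least quadratic in $\epsilon$ and its derivatives, or linear with a coefficient $O(e^{-7z})$.

Both $\epsilon$ and $\epsilon_z$ satisfy homogeneous linear elliptic equations with smooth, uniformly bounded coefficients. For $\epsilon$, this holds because zero is a solution. For $\epsilon_z$, it follows by differentiation, since $z$ enters the equation only through $k(z)\epsilon_z$. Local $L^2$ bounds on either function therefore give pointwise bounds on it and its derivatives.

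### 3.1 A flux identity

Define $E(z)=\int_{\Sigma_z}|\nabla z|$, where $\nabla$ is the gradient along $\Sigma$. Stationarity under the deformation $\chi(z)\partial_z$ gives

$$
\int_\Sigma\left(\chi'|\nabla z|^2+k\chi\right)dA=0 .
$$

Letting $\chi$ approach a step function, we obtain

$$
w(Z)E(Z)=\frac92\int_{\Sigma\cap\{z\le Z\}}\sqrt f\,dA . \tag{3.2}
$$

At large $z$ we may differentiate this using the coarea formula:

$$
E'=k\int_{\Sigma_z}\frac{1-|\nabla z|^2}{|\nabla z|}=k\left(1+O(\|\epsilon\|_{C^1})\right)\int_\Gamma\epsilon_z^2 . \tag{3.3}
$$

The second equality uses $|\nabla z|=(1+V^2)^{-1/2}$, where $V=\epsilon_z(1+O(|\nabla\epsilon|^2))$ is the normal velocity of $\Sigma_z$ in $S^8$. Since $E\to|\Gamma|$, the deficit

$$
G(z)=|\Gamma|-E(z)
$$

decreases to zero and is comparable to $\int_z^\infty\!\int_\Gamma\epsilon_z^2$.

### 3.2 Symmetric solutions

Write a point of $S^8$ as $(\sin\theta\,\hat a,\cos\theta\,\hat b)$ with $\hat a\in S^r$ and $\hat b\in S^{7-r}$. For $1\le r\le6$ we have $0\le\theta\le\pi/2$. For $r=7$, the case studied in [4], we set $\hat b=1$ and take $0\le\theta\le\pi$.

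An invariant surface is a curve in the $(z,\theta)$ plane. Its area is proportional to $\int wm\,d\tau$, where $\tau$ is arclength and $m=\sin^r\theta\cos^{7-r}\theta$. The equations of motion are

$$
\dot z=\cos\psi,\qquad\dot\theta=\sin\psi,\qquad\dot\psi=\frac{m'}m\cos\psi-k\sin\psi . \tag{3.4}
$$

The flux is proportional to $\mathcal E=m\cos\psi$, which obeys

$$
\dot{\mathcal E}=km\sin^2\psi . \tag{3.5}
$$

For each $z_0>z_H$, exactly one regular solution starts at $z=z_0$, $\theta=0$. Indeed, the equivalent equations $\cos\psi=m^{-1}\int_0^\theta km\sin\psi\,d\theta$ and $z=z_0+\int_0^\theta\cot\psi\,d\theta$ define a contraction for small $\theta$.

By (3.5), $\mathcal E$ becomes positive and never decreases, so $m$ and $\cos\psi$ stay bounded away from zero after the start. The solution therefore exists for all $\tau$, and $z$ increases to infinity. Any limit of translates of $(\theta,\psi)$ solves (3.4) with $k=9/2$ and constant $\mathcal E$, which forces $\psi=0$ and $m'=0$. Hence $\theta\to\theta_*$, where $\sin^2\theta_*=r/7$.

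The linearization about $\theta_*$ has exponents $-\frac94\pm i\nu$, where $\nu^2=\kappa-\frac{81}{16}$. Here $\kappa=7$ for $r=7$, and $\kappa=14$ otherwise. The deviation thus decays exponentially, and the corrections to the coefficients of the linear system are integrable in $z$. It follows that

$$
\theta-\theta_*=Be^{-9z/4}\left[\sin(\nu z+\phi)+o(1)\right],\qquad B\ne0 . \tag{3.6}
$$

For $r=7$ we obtain the disks of [4]. We denote them by $D(z_0,v)$, where $v\in S^8$ is the direction of the tip. For $r<7$ we obtain embedded surfaces of topology $\mathbb R^{r+1}\times S^{7-r}$, whose boundary is the Clifford hypersurface $S^r\times S^{7-r}$.

## 4 Regulated areas

### 4.1 General surfaces

Let $A(z)$ be the area inside the sphere at $z$. These spheres are level sets of the dilaton, so the cutoff has an invariant meaning. Following [4], we subtract the leading divergence and average over the cutoff. It is convenient to use an exponential average:

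$$
A_{reg}=\lim_{s\to0^+}s\int_{z_1}^\infty dz\,e^{-sz}\left[A(z)-\frac29|\Gamma|\,w(z)\right]. \tag{4.1}
$$

The lower limit $z_1$ does not matter. By (3.2), the bracket is exactly

$$
A(Z)-\frac29|\Gamma|\,w(Z)=-\frac29w(Z)G(Z)+\int_{\Sigma\cap\{z\le Z\}}\left(1-\sqrt f\right)dA . \tag{4.2}
$$

The integral converges as $Z\to\infty$, because its density in $z$ is $O(e^{-5z/2})$. It remains to average the non-negative function $wG$.

Let $Y_j$ be an orthonormal basis of $L^2(\Gamma)$ with $JY_j=\kappa_jY_j$. The homogeneous version of (3.1) has modes $e^{-\gamma_j^\pm z}Y_j$, where

$$
\gamma_j^\pm=\frac94\pm\sqrt{\frac{81}{16}-\kappa_j}\,. \tag{4.3}
$$

At a double root, the second mode carries an extra factor of $z$. Since $\kappa_j\to-\infty$, only finitely many roots have real part in any bounded interval.

**Improving a decay estimate.** Suppose $\epsilon=O(e^{-\gamma z})$ with $0<\gamma<9/4$, so that $Q=O(e^{-2\gamma z})$. Choose $\gamma'\in(\gamma,2\gamma)$ different from the real part of every root.

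Cut $\epsilon$ off at small $z$ and take the Laplace transform of (3.1). On $Y_j$, the inverse of the transformed operator is $[(\lambda+\gamma_j^+)(\lambda+\gamma_j^-)]^{-1}$. This is bounded uniformly in $j$ on the line $\mathrm{Re}\,\lambda=-\gamma'$. Shifting the inversion contour to that line, and using Plancherel's theorem and the elliptic estimates, gives

$$
\epsilon=\left(\text{finitely many modes with }\gamma\le\mathrm{Re}\,\gamma_j^\pm<\gamma'\right)+O(e^{-\gamma'z}). \tag{4.4}
$$

The same error bound holds for derivatives.

**Evaluating the average.** If $\int^\infty e^{-sz}wG\,dz$ diverges for some $s>0$, then $A_{reg}=-\infty$.

Otherwise, since $G$ is decreasing, $G=O(e^{-(9/2-s)z})$ for every $s>0$. By (3.3) and the elliptic estimates, $\epsilon_z=O(e^{-\gamma z})$ for every $\gamma<9/4$. Integrating from infinity gives the same bound for $\epsilon$. We can now apply (4.4) with $\gamma$ just below $9/4$ and $\gamma'=\frac94+\eta$ just above it. Only modes with $\kappa_j\ge81/16$ appear.

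If a mode $ze^{-9z/4}Y_j$ is present, (3.3) shows that $wG$ grows like $z^2$, and again $A_{reg}=-\infty$. In the remaining case,

$$
\epsilon=e^{-9z/4}\sum_{\kappa_j\ge81/16}B_j\sin(\nu_jz+\phi_j)\,Y_j+O\!\left(e^{-(9/4+\eta)z}\right),\qquad\nu_j^2=\kappa_j-\frac{81}{16}. \tag{4.5}
$$

When $\nu_j=0$, we normalize $B_j$ by choosing $\phi_j=\pi/4$.

Differentiation in $z$ multiplies the amplitude of each mode by $(\frac{81}{16}+\nu_j^2)^{1/2}=\sqrt{\kappa_j}$. By orthonormality,

$$
\int_\Gamma\epsilon_z^2=e^{-9z/2}\Big[\frac12\sum_j\kappa_jB_j^2+\text{sinusoids}+O(e^{-\eta z})\Big],
$$

where the sinusoids have nonzero frequencies $2\nu_j$. Integrating (3.3) from $z$ to infinity gives

$$
wG=\frac12\sum_j\kappa_jB_j^2+\text{sinusoids}+O(e^{-\eta z}). \tag{4.6}
$$

Both (4.1) and the running average used in [4] pick out the constant term. Substituting in (4.2), we reach the following conclusion.

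*The limit (4.1) exists in $[-\infty,\infty)$ for every extremal surface. It is finite exactly when $\epsilon=O(e^{-9z/4})$. In that case (4.5) holds, and*

$$
\boxed{\;A_{reg}=-\frac19\sum_{\kappa_j\ge81/16}\kappa_jB_j^2+\int_\Sigma\left(1-\sqrt f\right)dA\;} \tag{4.7}
$$

Appendix A shows that the decay condition is automatic when each component of $\Gamma$ is an equator or a Clifford hypersurface.

On an equator the eigenvalues are $7-l(l+6)$, so only the constant mode $Y=\omega_7^{-1/2}$ enters. Suppose all ends are equatorial, and let $B_{(i)}$ be the amplitude of the $i$th end, normalized as in (3.6). Then, for any topology and any relative orientation of the ends,

$$
A_{reg}=-\frac79\,\omega_7\sum_iB_{(i)}^2+\int_\Sigma\left(1-\sqrt f\right)dA . \tag{4.8}
$$

The derivation of (4.7) also applies to surfaces that are translation invariant along a D$p$-brane with $p\le4$. There $w=e^{(9-p)x/2}$ and $f=1-\mu e^{-(7-p)x}$, and the sphere is $S^{8-p}$. The constants $9/2$ and $7$ become $(9-p)/2$ and $7-p$, so the prefactor $1/9$ becomes $1/(9-p)$.

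### 4.2 Zero temperature

In the vacuum the integral in (4.7) vanishes. The regulated area is then fixed by the leading falloff, and it is never positive. For the disks and for the solutions with Clifford boundary we obtain, respectively,

$$
A_{reg}=-\frac79\,\omega_7B^2,\qquad A_{reg}=-\frac{14}9|\Gamma|B^2 . \tag{4.9}
$$

Both are strictly negative by (3.6).

For the disks, translation invariance in $z$ gives $B=B_0R_0^4$, so $A_{reg}=-\frac79B_0^2\,\omega_7R_0^8$. The coefficient $0.98245$ reported in [4] therefore corresponds to $B_0=1.1239$. This agrees with the value $B_0\approx1.12$ extracted there from the shape of the surface. We do not have a closed form for $B_0$ itself.

### 4.3 Finite temperature

Along the family of disks, changes in area are determined by asymptotic data even at finite temperature. At fixed cutoff, the first variation is the boundary term $\omega_7wm\sin\psi\,\partial_{z_0}\theta$. We may differentiate (3.6) in $z_0$, because the coefficients of the linearized equation converge exponentially, locally uniformly in $z_0$. Averaging the result gives

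$$
dA_{reg}=\omega_7\left(\frac{\sqrt{31}}8B^2\,d\phi-\frac98B\,dB\right). \tag{4.10}
$$

This provides an independent check of (4.9). In the vacuum, $dB=\frac94B\,dz_0$ and $d\phi=-\frac{\sqrt{31}}4dz_0$, so the right side is $-\frac72\omega_7B^2dz_0$. By scaling, the left side is $\frac92A_{reg}\,dz_0$, which reproduces the coefficient $-7/9$.

**Surfaces near the horizon.** Let the tip lie at a small height $\delta=z_0-z_H$. The disk follows the horizon almost to the opposite pole, turns through a narrow neck, and comes back as a second sheet. As in [10], the process repeats.

Appendix B shows that the heights of successive sheets are of order $\delta,\ \delta^{1/7},\ \delta^{1/49},\dots$, with uniform constants. There are therefore $\log_7\ln(1/\delta)+O(1)$ sheets. Each contributes $A_H$ to the integral in (4.8), with summable errors, and all other contributions stay bounded. Since $R_0/R_H-1\simeq\frac{63}{64}\delta^2$, we find

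$$
A_{reg}=A_H\left[\log_7\ln\frac{R_H}{R_0-R_H}+O(1)\right],\qquad R_0\to R_H . \tag{4.11}
$$

The function $F$ plotted in [4] is the ratio of this area to the vacuum area at the same $R_0$. Using $\omega_8/\omega_7=32/35$,

$$
F=-\frac{288}{245B_0^2}\log_7\ln\frac{R_H}{R_0-R_H}+O(1). \tag{4.12}
$$

Thus $F$ tends to $-\infty$ at the horizon, although slowly enough that this is easy to miss numerically.

### 4.4 Validity of the supergravity approximation

These statements concern the classical metric (2.1), which is reliable for $N^{1/7}\ll R/\ell_s\ll N^{1/4}$ [4]. The amplitudes $B_j$ can be read off within this window if the surface settles onto $\Gamma$ well below its upper edge. Equation (4.11) also requires the narrowest neck, whose angular size is of order $\delta^{1/7}$, to be large in string units. At finite coupling this limits how close to the horizon the formula can be trusted.

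## 5 General surfaces with one end

We now ask which surfaces end on a single equator. The temperature is arbitrary throughout this section.

Let $\Sigma$ be embedded, with boundary $\{\hat n\cdot v=0\}$, where $\hat n$ denotes a point of $S^8$. It divides the exterior into two components. Let $\Omega$ be the one that approaches the hemisphere $\hat n\cdot v>0$. Choose a smooth function $g$ that is positive in $\Omega$, negative in the other component, and has nonzero gradient on $\Sigma$. We take $g$ to have bounded derivatives and to tend to $\hat n\cdot v$ in $C^1(S^8)$ as $z\to\infty$.

For a unit vector $u$, let $\sigma_u$ be reflection in $P_u=\{\hat n\cdot u=0\}$, and put $H_u=\{\hat n\cdot u>0\}$. We say that $\Sigma$ is *ordered by $u$* if there is no point $y\in H_u$ with

$$
g(y)<0<g(\sigma_uy). \tag{5.1}
$$

Equivalently, the part of $\Omega$ behind the mirror reflects into $\Omega$. We will show that ordering by one direction spreads to a whole hemisphere of directions.

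**The ordering is strict.** Suppose $\Sigma$ is ordered by $u$, with $u\cdot v>0$. We claim that neither of the following can occur:

- (a) $g(y)\le0\le g(\sigma_uy)$ at a point $y\in H_u$;
- (b) $g(y)=0$ and $\partial_ug(y)\le0$ at a point $y\in P_u$.

In case (a), a strict inequality on either side would produce a nearby point satisfying (5.1). So $\Sigma$ and $\sigma_u\Sigma$ both pass through $y$, and the ordering places one on one side of the other. Both are extremal, so by the strong maximum principle they coincide near $y$.

In case (b), $\partial_ug<0$ would also produce (5.1), so $\partial_ug=0$. The two surfaces are then graphs over a common tangent plane at $y$. The difference of the graph functions satisfies a homogeneous linear elliptic equation. It has one sign on the $H_u$ side, vanishes on $P_u$, and has zero gradient at $y$. By Hopf's boundary lemma [19], the surfaces again coincide near $y$.

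In both cases the normals pointing into $\Omega$ and $\sigma_u\Omega$ agree at $y$. Extremal surfaces in an analytic metric are analytic, so $\sigma_u\Sigma=\Sigma$ and $\sigma_u\Omega=\Omega$. At infinity this gives $\sigma_uv=v$, contradicting $u\cdot v>0$.

**The ordering survives perturbations.** Let $\Sigma_i\to\Sigma$ uniformly in $C^1$, and choose defining functions $g_i\to g$ in the same sense. Suppose each $\Sigma_i$ has a point $y_i\in H_u$ satisfying (5.1).

The sphere of constant $z$ through $y_i$ meets $\Sigma_i$, so $\liminf z(y_i)\ge\min_\Sigma z$. A subsequence therefore converges to a point $y$, possibly at $z=\infty$. If $y\in H_u$, we obtain (a). If $y\in P_u$, the mean value theorem on the short arc from $\sigma_uy_i$ to $y_i$ gives (b).

Both have been excluded at finite $z$. They are also impossible at infinity, where

$$
g(y)-g(\sigma_uy)=2(\hat n\cdot u)(u\cdot v)>0\ \text{ on }H_u,\qquad\partial_ug=u\cdot v>0\ \text{ on }P_u .
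$$

Hence every surface sufficiently close to $\Sigma$ is ordered by $u$.

**Rotating the mirror.** A small change of $u$ is equivalent to a small rotation of $\Sigma$. The directions that order $\Sigma$ therefore form an open subset of the hemisphere $u\cdot v>0$. The set of ordering directions is also closed, because (5.1) is an open condition on $u$. If it meets the open hemisphere, it must contain the whole closed hemisphere.

For $u\perp v$, the surface is then ordered by both $u$ and $-u$, which means $\sigma_u\Omega=\Omega$. These reflections generate $O(8)$. The profile curve of $\Sigma$ is connected and has one end at infinity, so its other endpoint lies on the axis. The uniqueness statement of section 3.2 now gives the following.

*An embedded extremal surface that ends on the equator $\hat n\cdot v=0$, and is ordered by even one direction $u$ with $u\cdot v>0$, is one of the disks $D(z_0,\pm v)$.*

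This has two consequences.

First, [4] describes general surfaces by $x^9=T(x^1,\dots,x^8)$, where $x^i=R\hat n^i$. A surface that has this form globally and ends on the equator $\hat n^9=0$ is ordered by the $x^9$ direction, since $\Omega=\{x^9>T\}$. *Every such extremal graph is $SO(8)$ invariant.* No smallness of $T$ is needed.

Second, each disk $D(z_0,v)$ is ordered by $v$. This is because $z$ increases along its profile, so every nonempty cross-section of $\Omega$ is a cap centred on $v$. Any extremal surface with equatorial boundary that is uniformly $C^1$ close to the disk is then embedded and ordered, and so is itself a disk. A limit of disks within our class is also a disk, by continuous dependence on the tip. Thus, *in the uniform $C^1$ topology, the disks form an entire connected component of the space of extremal surfaces with equatorial boundary.* This component is nine-dimensional and is parameterized by the position of the tip.

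### Comparison with the parameter count

The count in [4] starts with all regular perturbations at the tip and assumes that they remain small at infinity. We can see directly where this assumption fails. A normal displacement $\xi_l(\tau)$ with angular momentum $l$ on $S^7$ obeys

$$
\frac{d}{d\tau}\left(wm\,\dot\xi_l\right)=wm\left(\frac{l(l+6)}{\sin^2\theta}-W\right)\xi_l ,
$$

where $W$ does not depend on $l$. Rotations supply the solution $\xi_1=\cos\psi$, which is positive for $\tau>0$ and tends to 1. Eliminating $W$ gives

$$
\frac d{d\tau}\left[wm\,\xi_1^2\,\frac d{d\tau}\frac{\xi_l}{\xi_1}\right]=wm\,\frac{l(l+6)-7}{\sin^2\theta}\,\xi_1\xi_l . \tag{5.2}
$$

For $l\ge2$, the regular solution $\xi_l\sim\tau^l$ therefore has an increasing ratio $\xi_l/\xi_1$. It cannot decay, so it contains the growing mode in (4.3). The slowest growth is $e^{3z/2}=R^{8/3}$, at $l=2$.

We have not excluded other components, made of surfaces that are not ordered by any such direction. However, these could not carry a free function either. An elliptic operator on a manifold with cylindrical ends, whose coefficients approach translation-invariant ones, is Fredholm on exponentially weighted Sobolev spaces for all but a discrete set of weights [20]. Applied to the linearized extremal surface equation, this shows that the bounded deformations of any surface in our class form a finite-dimensional space.

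## 6 Entropic quantities in the matrix model

One proposal of [4] assigns a set of matrix model observables to each region of $S^8$, with larger regions receiving larger sets. If extremal surfaces bounded the corresponding entanglement wedges, the wedges of nested regions should be nested. We now show that this is impossible for distinct surfaces with equatorial ends.

Consider two distinct ends. If their equators differ, the equators cross transversally, and so do the ends. If the equators agree, the difference $h$ of the graph functions obeys

$$
h_{zz}+\frac92h_z+(\Delta_{S^7}+7)h=\mathcal Rh ,
$$

where $\mathcal R$ is a second-order linear operator whose coefficients tend smoothly to zero.

Suppose $h\ge0$ at large $z$. The maximum principle gives $h>0$. The Harnack and Schauder inequalities [19] then bound $h$ and its first two derivatives by a constant times its average $\bar h(z)$ over $S^7$. Averaging the equation gives

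$$
\bar h''+\frac92\bar h'+\left(7+o(1)\right)\bar h=0 .
$$

Since $7>81/16$, Sturm's comparison theorem forces $\bar h$ to vanish somewhere, a contradiction. This is the same inequality that prevents the equatorial cone from minimizing area [18, 21].

Thus *any two distinct equatorial ends cross at arbitrarily large radius.* In particular, no two distinct disks bound nested wedges. An embedded surface with equatorial ends can also have only one end.

Entropies labelled by regions of $S^8$ may still describe surfaces anchored at a finite cutoff, such as those of [8, 9]. The complete disks call for a different family of observables, labelled by a direction $v$ and one scale, whose wedges are not ordered by inclusion. We have not identified such a family. Equations (4.8) and (4.11) give the values its regulated entropies would have to reproduce, after division by $4G_{10}$.

## A Approach to equators and Clifford hypersurfaces

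On the Clifford hypersurface $S^r\times S^{7-r}$ we have $|K|^2=7$, and the eigenvalues of $J$ are

$$
\kappa=14-\frac7r\,l(l+r-1)-\frac7{7-r}\,l'(l'+6-r).
$$

The non-negative values are $14$, $7$ and $0$. The zero modes are the products $\hat a_i\hat b_j$, which come from rotations. On an equator the non-negative eigenvalues are $7$ and $0$, and the zero modes again come from rotations. In either case, (4.3) has no double root and no root with real part in $(0,9/4)$. Repeated use of (4.4) therefore turns any exponential decay into (4.5). It remains to establish some exponential decay.

Fix a large $z$. By the implicit function theorem, we can rotate each component of $\Gamma$ slightly so that the graph function $\tilde\epsilon$ of $\Sigma_z$ is orthogonal to the kernel of $J$. The mean curvature $\mathcal H$ of $\Sigma_z\subset S^8$ equals $\pm J\tilde\epsilon$, up to an error whose $L^2$ norm is $o(1)\|\tilde\epsilon\|_{H^2}$. Hence $\|\tilde\epsilon\|_{H^2}\le C\|\mathcal H\|_{L^2}$. Since $\Gamma$ is minimal,

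$$
\big|\,|\Sigma_z|-|\Gamma|\,\big|\le C\|\tilde\epsilon\|_{H^1}^2\le C\|\mathcal H\|_{L^2}^2 .
$$

The extremal surface equation reduces to $\mathcal H=0$ when $\epsilon_z$ and its first derivatives $D\epsilon_z$ are set to zero. Thus $|\mathcal H|\le C(|\epsilon_z|+|D\epsilon_z|)$. We also have $|\Sigma_z|-E\le C\int_\Gamma\epsilon_z^2$. Combining these bounds with the elliptic estimate for $\epsilon_z$ and with (3.3), we get

$$
G(z+1)\le G(z)\le C\int_{z-1}^{z+1}\!\int_\Gamma\epsilon_z^2\le C'\left[G(z-1)-G(z+1)\right].
$$

So $G(z+1)\le\frac{C'}{1+C'}G(z-1)$, and $G$ decays exponentially. The same then holds for $\epsilon_z$ and $\epsilon$.

## B Estimates near the horizon

Set $\zeta=z-z_H$ and $m=\sin^7\theta$. From (2.2), $k$ is increasing, $k\le16\zeta$, and $k\ge\zeta$ for $\zeta\le1$. Below, $c$ and $C$ denote positive constants independent of $\delta$ and of the sheet.

By (3.6), the profile of a disk crosses the equator infinitely often. At a turning point of $\theta$, (3.4) gives $\ddot\theta=7\cot\theta$, so the distance from the equator has a strict maximum. There is therefore exactly one turning point between consecutive crossings, and none before the first. Let $\zeta_j$ and $\mathcal E_j$ be the values at the $j$th crossing, and put $q_j=\zeta_j+\mathcal E_j$.

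Between crossings $j$ and $j+1$, let $\vartheta$ be the angle from the nearer pole, $\alpha$ its minimum, and $a=\sin\alpha$. At the turning point $\mathcal E=a^7$. Define

$$
S=\sqrt{m^2-\mathcal E^2},\qquad S_0=\sqrt{m^2-a^{14}},\qquad M=\int_\alpha^\vartheta m\,d\vartheta' .
$$

Equations (3.4) and (3.5) become

$$
d\zeta=\frac{\mathcal E}S\,|d\vartheta|,\qquad d\mathcal E=kS\,|d\vartheta| . \tag{B.1}
$$

We need two elementary facts. The first is

$$
S_0\ge m\sqrt{\sin^2\vartheta-\sin^2\alpha}\ge m\sin(\vartheta-\alpha)\ge\frac2\pi M . \tag{B.2}
$$

The second is that, for small $a$, the integral

$$
I(a)=\int_\alpha^{\pi/2}\frac{a^7}{S_0}\,d\vartheta=a\int_1^{1/a}\frac{dt}{\sqrt{(t^{14}-1)(1-a^2t^2)}}
$$

lies between $ca$ and $Ca$. Now assume $q_j\le q_*$, where $q_*$ is a small constant.

**From the equator to the turning point.** Here $\mathcal E\le a^7$ and $S_0\le S\le m$. By (B.1) and (B.2), the function $U=\mathcal E+16\zeta M$ satisfies

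$$
\frac{dU}{|d\vartheta|}=kS-16\zeta m+\frac{16M\mathcal E}S\le8\pi U .
$$

It starts below $Cq_j$ and ends at $a^7$, so $a^7\le Cq_j$. In particular $a$ is small, and $S\ge c$ for $\pi/4\le\vartheta\le\pi/2$. Integrating $d\mathcal E$ over that interval gives $a^7\ge\mathcal E_j+c\zeta_j$. Thus

$$
cq_j\le a^7\le Cq_j . \tag{B.3}
$$

The height gained is at most $I(a)$, so $\zeta\le Ca$ at the turning point.

**From the turning point to the equator.** Here $\mathcal E\ge a^7$ and $S\le S_0$, so the height gained is at least $I(a)$. Both $k$ and $S_0$ increase along this part of the curve. Therefore

$$
\mathcal E\le a^7+kM,\qquad S_0^2-S^2=2\int_\alpha^\vartheta k\mathcal ES\,d\vartheta'\le2kS_0M\le\pi kS_0^2 .
$$

As long as $k\le1/5$, we have $S\ge S_0/2$, and hence

$$
\frac{d\zeta}{d\vartheta}\le\frac{2a^7}{S_0}+16\pi\zeta .
$$

Gronwall's inequality gives $\zeta\le Ca$. For small $q_*$ this keeps $k$ below $1/5$ all the way to the equator, and it also gives $\mathcal E\le Ca$. With (B.3), we obtain

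$$
c\,q_j^{1/7}\le\zeta_{j+1}\le q_{j+1}\le C\,q_j^{1/7}. \tag{B.4}
$$

The same estimate with $a=0$ applies from the tip to the first crossing, and gives $\delta\le q_1\le C\delta$.

**Counting the sheets.** Take $q_*$ small enough that (B.4) implies $q_{j+1}\ge2q_j$, and let $j_*$ be the first index with $q_{j_*}>q_*$. Taking logarithms in (B.4) and summing a geometric series gives

$$
\ln(1/q_j)=7^{1-j}\ln(1/\delta)+O(1),\qquad j\le j_* .
$$

The error bound does not grow when $q_*$ is reduced. Since $q_*<q_{j_*}\le Cq_*^{1/7}$, we can fix $q_*$ so that $\ln(1/q_{j_*})$ exceeds that bound by at least 1. Then $7^{1-j_*}\ln(1/\delta)$ lies between two positive constants, so

$$
j_*=\log_7\ln(1/\delta)+O(1). \tag{B.5}
$$

**The area.** Near the horizon, $(1-\sqrt f)w=R_H^8(1+O(\zeta))$. We also have $|d\vartheta|\le d\tau\le|d\vartheta|+d\zeta$ and $2\omega_7\int_0^{\pi/2}m\,d\vartheta=\omega_8$. For $j<j_*$, the piece between crossings $j$ and $j+1$ therefore contributes $A_H(1+O(q_{j+1}))$ to the integral in (4.8). The errors have a bounded sum because $q_{j+1}\ge2q_j$. The piece before the first crossing contributes $O(A_H)$.

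At crossing $j_*$, the data lie in a fixed compact set: $\theta=\pi/2$, $|\psi|\le\pi/2$ and, by (B.4), $c\le\zeta\le C$. The argument of section 3.2 shows that every solution with such data has $\zeta\to\infty$ and $(\theta,\psi)\to(\pi/2,0)$. By compactness, all of them enter a fixed attracting neighbourhood of this limit within bounded arclength. After that,

$$
|\theta-\pi/2|+|\psi|\le Ce^{-9\zeta/4}.
$$

Hence $B^2\le CR_H^8$, and the remainder of the integral in (4.8) is also at most $CR_H^8$. Altogether $A_{reg}=A_H\,(j_*+O(1))$, which with (B.5) proves (4.11).
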